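\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Aswap}{ALG_{\mathrm{swap}}}
\newcommand{\Ascan}{ALG_{\mathrm{scan}}}

\title{Optimal Approximate Group Fairness for Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
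We determine exactly how well core fairness [Li et al., ICML 2021] can be approximated when $k$ centers serve $n$ agents in a general metric space. A clustering is in the $(\alpha,\beta)$-core if no coalition of at least $\alpha n/k$ agents can reduce its total distance by a factor larger than $\beta$ by moving to one new center. The best previous guarantee was $\beta=\frac{2\alpha}{\alpha-1}$. We prove that the $(\alpha,\beta)$-core is non-empty in every instance if and only if $(\alpha-1)(\beta-1)\ge 2$, and we give a strongly polynomial algorithm whose output meets this bound for all $\alpha$ at once. We also find the exact threshold for every choice of $n$, $k$ and $\alpha$: it is $\beta=\frac{s+q}{s-q}$, where $s=\lceil \alpha n/k\rceil$ and $q=\lfloor (n-s)/k\rfloor$. In particular, this closes the gaps for the $(1,\beta)$-core and the $(\alpha,1)$-core in general metric spaces.
\end{abstract}

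\section{Introduction}

When the points to be clustered are people, a solution with small total cost may still serve a large part of the population poorly. Chen et al.~\cite{chen} proposed to prevent this by entitling every group of $n/k$ agents to a center. Li et al.~\cite{li} strengthened the requirement to cover groups whose members can compensate one another, so that a group judges a center by its total distance.

An instance consists of a metric space $(\cX,d)$, a multiset $\cN$ of $n$ agents located in $\cX$, a non-empty set $\cM\subseteq\cX$ of feasible centers, and a positive integer $k$. A \emph{$k$-clustering} is a non-empty set $Y\subseteq\cM$ of at most $k$ centers, and it costs agent $i$ the distance $d(i,Y)=\min_{y\in Y}d(i,y)$. The following example shows that large groups cannot always be kept from complaining.

\begin{example}\label{ex:town}
A district will open $k=10$ clinics. It has eleven villages with $800$ residents each and a town with $1{,}200$ residents. Only the villages have building sites. Each village is 1km from the town, and all routes between villages pass through the town. Every plan leaves some village without a clinic. That village and the town together have $2{,}000=2n/k$ residents, who travel $2{,}800$km in total. With a clinic in that village they would travel $1{,}200$km, an improvement by a factor of $7/3$.
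\end{example}

One therefore has to relax either the size at which a group may object or the improvement that it has to show.

\begin{definition}[Approximate Core \cite{li}]
Let $\alpha,\beta\ge1$. A group $S\subseteq\cN$ with $|S|\ge\alpha\frac nk$ is a \emph{blocking coalition} for a $k$-clustering $Y$ if some $c\in\cM\setminus Y$ satisfies
\[
\beta\sum_{i\in S}d(i,c)<\sum_{i\in S}d(i,Y).
\]
The \emph{$(\alpha,\beta)$-core} is the set of $k$-clusterings that have no blocking coalition.
\end{definition}

The main theorem of Li et al.~\cite{li} states that, for $\alpha>1$, the $(\alpha,\max\{4,\frac{2}{\alpha-1}+3\})$-core is non-empty in every metric space. Kellerhals and Peters~\cite{kp}, who call this notion the \emph{transferable core}, lowered $\beta$ to $\frac{2\alpha}{\alpha-1}$. To our knowledge this is the best bound to date. In the other direction, Kalayci, Kempe and Kher~\cite{kkk} showed that the core can be empty for $\beta=1+\frac1{2\alpha}$, and for $\beta=\frac{1}{4(\alpha-1)}$ with $\alpha$ arbitrarily close to $1$. These bounds leave a gap for every $\alpha$. They do not even decide whether $\beta$ can tend to $1$ as $\alpha$ grows.

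\subsection{Main Contribution}

We close the gap for all values of the parameters. No coalition is large enough when $\alpha>k$, so let $1\le\alpha\le k$ and define
\begin{equation}\label{eq:star}
s=\Big\lceil\frac{\alpha n}{k}\Big\rceil,\qquad
q=\Big\lfloor\frac{n-s}{k}\Big\rfloor,\qquad
\beta^*=\beta^*(n,k,\alpha)=\frac{s+q}{s-q}.
\end{equation}
Our main result (Theorems~\ref{thm:lower} and~\ref{thm:upper}) is that \emph{the $(\alpha,\beta)$-core is non-empty in every instance with $n$ agents and $k$ centers if and only if $\beta\ge\beta^*$}. In particular, Example~\ref{ex:town} is a worst case for its parameters. Table~\ref{tab:results} lists the consequences.

\begin{table}[htbp]
\caption{Thresholds for a non-empty core in general metric spaces.}
\label{tab:results}
\vskip 0.1in
\centering
{\small\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|}
\hline
 & $(\alpha,\beta)$-core, $\alpha>1$ & $(1,\beta)$-core & $(\alpha,1)$-core\\
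\hline
Previous upper bound & $\frac{2\alpha}{\alpha-1}$ \cite{kp} & $2\lceil\frac nk\rceil+1$ \cite{li} & $k$ \cite{li}\\
\hline
Previous lower bound & $1+\frac1{2\alpha}$ \cite{kkk} & $\Omega(\sqrt n)$ for $n=k(k+1)$ \cite{li} & $\frac k2$ for $n=2k$ \cite{li}\\
\hline
This work (tight) & $\beta\ge\frac{\alpha+1}{\alpha-1}$ & $\beta\ge\beta^*(n,k,1)$, at most $2\sqrt n-1$ & $\alpha>k(1-\frac kn)$\\
 & (Cor \ref{cor:tradeoff}) & (Thm \ref{thm:alpha1}) & (Thm \ref{thm:beta1})\\
\hline
\end{tabular}}
\end{table}

\paragraph{$(\alpha,\beta)$-Core.}
In Section~\ref{sec:ab} we prove the main result. Taken over all $n$ and $k$, it says that the core is always non-empty exactly when
\[
(\alpha-1)(\beta-1)\ge2 .
\]
For instance, the $(2,3)$-core and the $(3,2)$-core are never empty, and neither pair can be improved. For the upper bound we give each feasible center an opening cost proportional to the total distance of its $s$ nearest agents. We then show that every local optimum of the resulting facility location objective is in the $(\alpha,\beta^*)$-core.

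We do not know whether this local search always ends in polynomial time, so we give a second algorithm. It scans the feasible centers twice, in opposite orders, and runs in strongly polynomial time. Its output lies in the $(\alpha,\frac{\alpha+1}{\alpha-1})$-core for every $\alpha>1$ simultaneously (Theorem~\ref{thm:scan}).

\paragraph{$(1,\beta)$-Core.}
In Section~\ref{sec:a1} only the improvement is relaxed. The threshold is $2k-1$ in the worst case over $n$. It never exceeds $2\sqrt n-1$, and it equals this value when $n=k^2$.

\paragraph{$(\alpha,1)$-Core.}
In Section~\ref{sec:b1} only the size is relaxed. The core is always non-empty exactly when $\alpha>k(1-\frac kn)$, and in that range a core clustering can be found in polynomial time.

\subsection{Other Related Works}

{\em Proportional Clustering.} In the notion of Chen et al.~\cite{chen}, every member of a coalition must gain. Their ball-growing algorithm, Greedy Capture, achieves the factor $1+\sqrt2$, and Micha and Shah~\cite{ms} studied it in special metric spaces. The guarantees of \cite{li,kp} for general metric spaces are also attained by Greedy Capture. Cookson, Deltl and Oh raised the lower bound for this notion to $2.1508$~\cite{cdo1}, and proved that $2$ is the right factor when every agent's location is a feasible center~\cite{cdo2}. They work with the Droop quota $\frac{n}{k+1}$, as does our second algorithm. Kalayci et al.~\cite{kkk} study a strengthening of the core in which larger coalitions are owed several centers.

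Our lower bound combines two known instances. One is the instance of \cite{li} with $k+1$ equal groups. The other is due to Kellerhals and Peters~\cite{kp}. It places just under $n/k$ agents on a feasible center and the rest at distance $1$ from it, and shows that a particular proportional clustering can have ratio close to $\frac{\alpha+1}{\alpha-1}$.

{\em Facility Location.} Local search by swaps is a standard method for facility location~\cite{arya}. Our radii and our first scan are adapted from the algorithm of Mettu and Plaxton~\cite{mp}. Jung, Kannan and Lutz~\cite{jkl} use a similar scan to obtain individual fairness. What is new here is the choice of opening costs, the exchange argument that turns local optimality into core fairness, and the second scan with its analysis.

{\em Committee Elections.} Two of our proof patterns have precedents in approval voting. Aziz et al.~\cite{jr} derive proportionality from a swap argument on a potential function. Peters and Skowron~\cite{ps} let voters buy committee members from equal budgets.

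\section{Preliminaries}

We assume that $\cM$ is finite and write $m=|\cM|$. Appendix~\ref{app:infinite} extends the existence results to infinite sets of centers, such as $\cM=\mathbb R^t$. For $S\subseteq\cN$ we write $\cost(S,Y)=\sum_{i\in S}d(i,Y)$ and $\cost(S,c)=\cost(S,\{c\})$. We abbreviate $Y\cup\{c\}$ to $Y+c$, $Y\setminus\{y\}$ to $Y-y$, and $\max\{x,0\}$ to $x^+$. Adding centers never creates a blocking coalition, so a clustering with fewer than $k$ centers can be padded arbitrarily.

The integers $s$ and $q$ in \eqref{eq:star} satisfy
\begin{equation}\label{eq:sq}
kq\le n-s<k(q+1)\qquad\text{and}\qquad 0\le q<s .
\end{equation}
The last inequality holds because $kq<n\le ks$.

We use the triangle inequality mostly in the following form.

\begin{lemma}\label{lem:triangle}
For every agent $i$, center $c$ and non-empty $Y\subseteq\cM$,
\[
d(c,Y)-2d(i,c)\;\le\; d(i,Y)-d(i,c)\;\le\; d(c,Y).
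\]
\end{lemma}

\begin{proof}
The two inequalities are $d(c,Y)\le d(c,i)+d(i,Y)$ and $d(i,Y)\le d(i,c)+d(c,Y)$, rearranged.
\end{proof}

\section{$(\alpha,\beta)$-Core}\label{sec:ab}

In Sections~\ref{sec:lower} and~\ref{sec:upper} we fix $n$, $k$ and $\alpha\in[1,k]$, and take $s$, $q$ and $\beta^*$ from \eqref{eq:star}.

\subsection{Lower Bound}\label{sec:lower}

We begin with the general form of Example~\ref{ex:town}.

\begin{theorem}\label{thm:lower}
There is an instance with $n$ agents and $k$ centers whose $(\alpha,\beta)$-core is empty for every $\beta<\beta^*$.
\end{theorem}

\begin{proof}
Take a star with $k+1$ leaves and edges of unit length, and let $\cM$ be the set of leaves. Put $q$ agents on each leaf and the other $n-(k+1)q$ agents on the hub. By \eqref{eq:sq}, the hub has at least $s-q>0$ agents.

Every $k$-clustering $Y$ misses some leaf $c$. Let $S$ consist of the $q$ agents on $c$ and $s-q$ agents on the hub. Then $|S|=s$, $\cost(S,Y)=2q+(s-q)=s+q$ and $\cost(S,c)=s-q$. Hence $S$ blocks $Y$ whenever $\beta<\beta^*$.
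\end{proof}

\subsection{A Matching Upper Bound}\label{sec:upper}

For $c\in\cM$, let $A(c)$ be the total distance from $c$ to its $s$ nearest agents. Define the \emph{opening cost} of $c$ and the \emph{potential} of a non-empty set $Y\subseteq\cM$ by
\[
f(c)=(\beta^*-1)A(c)=\frac{2q}{s-q}\,A(c),\qquad
\Phi(Y)=\cost(\cN,Y)+\sum_{y\in Y}f(y).
\]
The opening cost is chosen so that any coalition that blocks with $c$ saves more than $f(c)$. Algorithm~\ref{alg:swap} finds a local minimum of $\Phi$.

\begin{algorithm}[H]
\caption{{\bf $\Aswap(\alpha)$ for General Metric Space.}}
\label{alg:swap}
\begin{algorithmic}[1]
\REQUIRE Agents $\cN$, feasible centers $\cM$, distance $d$, integer $k$
\ENSURE $k$-clustering $Y$
\STATE Let $Y$ be any set of $\min\{k,m\}$ feasible centers.
\WHILE{there are $y\in Y$ and $c\in\cM\setminus Y$ with $\Phi(Y+c-y)<\Phi(Y)$}
\STATE $Y\leftarrow Y+c-y$
\ENDWHILE
\end{algorithmic}
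\end{algorithm}

\begin{theorem}\label{thm:upper}
On every instance, $\Aswap(\alpha)$ returns an $(\alpha,\beta^*)$-core clustering.
\end{theorem}

\begin{proof}
The algorithm stops because $\Phi$ decreases strictly and there are finitely many clusterings. Let $Y$ be its output. If $m\le k$, then $Y=\cM$ and no coalition can block. So let $|Y|=k$, and suppose for contradiction that some $S$ with $|S|\ge s$ and some $c\in\cM\setminus Y$ satisfy $\cost(S,Y)>\beta^*\cost(S,c)$. We will find an improving swap.

Let $Z=Y+c$, so that $|Z|=k+1$. For $z\in Z$ and $i\in\cN$, define
\[
\delta_{iz}=d(i,Z-z)-d(i,z),\qquad
W_z=\sum_{i\in\cN}\delta_{iz}^+,\qquad
V_z=\{i\in\cN:\delta_{iz}>0\}.
\]
The set $V_z$ consists of the agents whose unique nearest center in $Z$ is $z$, so these sets are pairwise disjoint. Removing $z$ from $Z$ raises the distance of agent $i$ by exactly $\delta_{iz}^+$. Therefore
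\begin{equation}\label{eq:remove}
\Phi(Z-z)=\Phi(Z)+W_z-f(z).
\end{equation}
Let $e_z$ be $W_z$ minus the sum of the $q$ largest of the $n$ numbers $\delta_{iz}^+$. Choose $y\in Z$ that minimizes $e_y$, and write $e=e_y$.

\emph{Step 1: Every large coalition contains agents who lose at least $e$ in total.} We claim that
\begin{equation}\label{eq:key}
\sum_{i\in T}\delta_{iz}\le W_z-e\qquad\text{for all $z\in Z$ and all $T\subseteq\cN$ with $|T|\ge s$.}
\end{equation}
By \eqref{eq:sq}, fewer than $k(q+1)$ agents lie outside $T$. The $k$ sets $V_{z'}$ with $z'\in Z-z$ are disjoint, so one of them satisfies $|V_{z'}\setminus T|\le q$. For this $z'$,
\[
\sum_{i\in T\cap V_{z'}}\delta_{iz'}\;\ge\; e_{z'}\;\ge\; e .
\]
Every $i\in V_{z'}$ has $d(i,Z-z)=d(i,z')$ and $d(i,z)\ge d(i,Z-z')$, and hence $\delta_{iz}\le-\delta_{iz'}$. So the agents in $T\cap V_{z'}$ contribute at most $-e$ to the left side of \eqref{eq:key}. The other members of $T$ contribute at most $W_z$, which proves the claim.

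\emph{Step 2: Removing $y$ raises the potential by at most $e$.} Let $R=d(y,Z-y)$. By Lemma~\ref{lem:triangle}, every agent $i$ satisfies
\[
R-2d(i,y)\le\delta_{iy}\le R.
\]
The upper bound gives $W_y-e\le qR$. Now sum the lower bound over the set $T$ of the $s$ agents nearest to $y$, and apply \eqref{eq:key}:
\[
sR-2A(y)\;\le\;\sum_{i\in T}\delta_{iy}\;\le\; W_y-e\;\le\; qR .
\]
Thus $2A(y)\ge(s-q)R$, and so $f(y)\ge qR\ge W_y-e$. That is,
\begin{equation}\label{eq:y}
W_y-f(y)\le e .
\end{equation}

\emph{Step 3: Removing $c$ raises the potential by more than $e$.} Since $|S|\ge s$, we have $A(c)\le\cost(S,c)$. The blocking inequality and \eqref{eq:key} then give
\[
f(c)\;\le\;(\beta^*-1)\cost(S,c)\;<\;\cost(S,Y)-\cost(S,c)\;=\;\sum_{i\in S}\delta_{ic}\;\le\; W_c-e .
\]
That is,
\begin{equation}\label{eq:c}
W_c-f(c)>e .
\end{equation}

Inequalities \eqref{eq:y} and \eqref{eq:c} show that $y\ne c$, so $y\in Y$. Together with \eqref{eq:remove}, they give
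\[
\Phi(Y+c-y)=\Phi(Z-y)<\Phi(Z-c)=\Phi(Y).
\]
This contradicts the stopping rule.
\end{proof}

Each iteration of $\Aswap$ takes polynomial time, and there are at most $m^k$ iterations. If the distances are integers bounded by $D$, then $(s-q)\Phi$ is an integer between $0$ and $snD+2kqsD\le3n^2D$, so there are at most $3n^2D$ swaps. The algorithm is thus polynomial for constant $k$, and also for polynomially bounded integer distances, as in unweighted graphs.

Next, we remove the dependence on $n$, and then the dependence on $k$.

\begin{corollary}\label{cor:tradeoff}
Let $\alpha,\beta\ge1$.
\begin{enumerate}
\item[(i)] For $k\ge\alpha$, the $(\alpha,\beta)$-core is non-empty in every instance with $k$ centers if and only if
\[
\beta\;\ge\;\beta_k(\alpha):=\frac{(k-1)\alpha+k}{(k+1)\alpha-k}.
\]
\item[(ii)] The $(\alpha,\beta)$-core is non-empty in every instance if and only if $(\alpha-1)(\beta-1)\ge2$.
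\end{enumerate}
\end{corollary}

\begin{proof}
Let $h(x)=\frac{1+x}{1-x}$, which is continuous and increasing on $[0,1)$. Then $\beta^*=h(q/s)$ and $\beta_k(\alpha)=h(\frac1\alpha-\frac1k)$. We have
\[
\frac qs\le\frac{n-s}{ks}\le\frac1\alpha-\frac1k ,
\]
and $q/s$ tends to the right side as $n\to\infty$. Hence $\sup_n\beta^*(n,k,\alpha)=\beta_k(\alpha)$, and (i) follows from Theorems~\ref{thm:lower} and~\ref{thm:upper}. As $k\to\infty$, the value $\beta_k(\alpha)$ increases to $\frac{\alpha+1}{\alpha-1}$ if $\alpha>1$, and to infinity if $\alpha=1$. Instances with $k<\alpha$ have no blocking coalition, so (ii) follows.
\end{proof}

\subsection{One Clustering for All $\alpha$ in Polynomial Time}

We now attain the tradeoff of Corollary~\ref{cor:tradeoff}(ii) efficiently and without knowing $\alpha$. Let $\theta=\frac n{k+1}$. Define the \emph{radius} of $c\in\cM$ by
\begin{equation}\label{eq:rho}
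\rho(c)=\min_{S\subseteq\cN,\;|S|>\theta}\ \frac{2\cost(S,c)}{|S|-\theta},
\end{equation}
and define the \emph{gain} from adding $c$ to $Y$ by
\[
G(c,Y)=\sum_{i\in\cN}\big(d(i,Y)-d(i,c)\big)^+ .
\]
Algorithm~\ref{alg:scan} first opens well-separated centers, going from small radii to large ones. It then goes back from large radii to small ones and opens each center whose gain is too high. We use the convention $d(c,\emptyset)=\infty$.

\begin{algorithm}[H]
\caption{{\bf $\Ascan$ for General Metric Space.}}
\label{alg:scan}
\begin{algorithmic}[1]
\REQUIRE Agents $\cN$, feasible centers $\cM$, distance $d$, integer $k$
\ENSURE $k$-clustering $Y$
\STATE $Y_0\leftarrow\emptyset$
\FOR{$c\in\cM$ in non-decreasing order of $\rho(c)$}
\STATE \textbf{if} $d(c,Y_0)>\rho(c)$ \textbf{then} $Y_0\leftarrow Y_0+c$
\ENDFOR
\STATE $Y\leftarrow Y_0$
\FOR{$c\in\cM$ in non-increasing order of $\rho(c)$}
\STATE \textbf{if} $G(c,Y)>\theta\rho(c)$ \textbf{then} $Y\leftarrow Y+c$
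\ENDFOR
\end{algorithmic}
\end{algorithm}

The main task is to show that the algorithm does not open too many centers.

\begin{lemma}\label{lem:count}
The output of $\Ascan$ satisfies $|Y|\le k$.
\end{lemma}

\begin{proof}
The first scan ensures two properties.
\begin{enumerate}
\item[(P1)] Distinct $y,y'\in Y_0$ satisfy $d(y,y')>\max\{\rho(y),\rho(y')\}$.
\item[(P2)] For every $c\in\cM$ there is $y'\in Y_0$ with $\rho(y')\le\rho(c)$ and $d(c,y')\le\rho(c)$.
\end{enumerate}
We let the agents pay for the open centers, so that each center receives at least $\theta$ and each agent pays at most $1$.

\emph{Payments in the first scan.} For $y\in Y_0$, let $B_y=\{i\in\cN:2d(i,y)\le\rho(y)\}$. By (P1) and the triangle inequality, these sets are pairwise disjoint. Each $i\in B_y$ pays $1-2d(i,y)/\rho(y)$ to $y$ if $\rho(y)>0$, and pays $1$ if $\rho(y)=0$.

We check that $y$ receives at least $\theta$ and that $|B_y|>\theta$. Let $S_y$ attain the minimum in \eqref{eq:rho} for $y$. If $\rho(y)=0$, then $S_y\subseteq B_y$ and both claims hold. Otherwise
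\[
\sum_{i\in S_y}\Big(1-\frac{2d(i,y)}{\rho(y)}\Big)=\theta .
\]
The terms with $i\notin B_y$ are negative, so $y$ receives at least $\theta$. If there is such a term, then $|B_y|>\theta$, because the other terms are at most $1$ each. If there is none, then $|B_y|\ge|S_y|>\theta$. Since the sets $B_y$ are disjoint, we obtain $\theta|Y_0|<n$, that is, $|Y_0|\le k$.

\emph{Payments in the second scan.} Suppose that $c$ is added to the current set $Y$. Its gain is positive, so $c\notin Y_0$, and (P2) gives $\rho(c)>0$. Each agent $i$ pays $(d(i,Y)-d(i,c))^+/\rho(c)$ to $c$. Thus $c$ receives $G(c,Y)/\rho(c)>\theta$.

\emph{No agent pays more than $1$.} This is clear for an agent who pays nothing in the second scan. For any other agent $i$, let $c$ be the last center of that scan to which $i$ pays a positive amount, and let $a=d(i,c)$. The centers opened earlier in that scan have radius at least $\rho(c)$, and the decreases in the distance of $i$ telescope. So $a<d(i,Y_0)$, and $i$ pays at most
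\begin{equation}\label{eq:second}
\frac{d(i,Y_0)-a}{\rho(c)}
\end{equation}
in the second scan. Let $y'$ be the center given by (P2) for $c$. Then $d(i,Y_0)\le d(i,y')\le a+\rho(c)$, so \eqref{eq:second} is at most $1$. This settles the case in which $i$ lies in none of the sets $B_y$.

Now let $i\in B_y$ and $b=d(i,y)$. Then $b\ge d(i,Y_0)>a$ and $\rho(y)\ge2b>0$. We claim that
\[
\rho(c)\ge\rho(y)-a-b .
\]
If $y'=y$, this holds because $\rho(c)\ge\rho(y)$. If $y'\neq y$, it holds because (P1) gives $\rho(y)<d(y,y')\le b+a+\rho(c)$. Consequently,
\[
2b\,\rho(c)-(b-a)\rho(y)\;\ge\;2b\big(\rho(y)-a-b\big)-(b-a)\rho(y)\;=\;(a+b)\big(\rho(y)-2b\big)\;\ge\;0 .
\]
So \eqref{eq:second} is at most $(b-a)/\rho(c)\le 2b/\rho(y)$. Agent $i$ paid $1-2b/\rho(y)$ in the first scan, and hence pays at most $1$ in total.

If the second scan opens no center, then $|Y|=|Y_0|\le k$. Otherwise the centers receive strictly more than $\theta|Y|$ in total, while the agents pay at most $n=(k+1)\theta$. Again $|Y|\le k$.
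\end{proof}

\begin{theorem}\label{thm:scan}
$\Ascan$ uses $O(mn\log n+m\log m)$ arithmetic operations and distance evaluations. It returns a $k$-clustering $Y$ such that
\begin{equation}\label{eq:all}
\cost(S,Y)\le\frac{|S|+\theta}{|S|-\theta}\,\cost(S,c)\qquad\text{for all $c\in\cM$ and all $S\subseteq\cN$ with $|S|>\theta$.}
\end{equation}
In particular, $Y$ is in the $\big(\alpha,\frac{(k+1)\alpha+k}{(k+1)\alpha-k}\big)$-core for every $\alpha\ge1$, and thus in the $\big(\alpha,\frac{\alpha+1}{\alpha-1}\big)$-core for every $\alpha>1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:count}, $Y$ is a $k$-clustering. Once the second scan has processed $c$, the gain of $c$ is at most $\theta\rho(c)$; it is $0$ if $c$ was opened. Gains do not increase when centers are added, so the final $Y$ satisfies $G(c,Y)\le\theta\rho(c)$ for all $c$. For $|S|>\theta$, it follows from \eqref{eq:rho} that
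\[
\cost(S,Y)-\cost(S,c)\;\le\; G(c,Y)\;\le\;\theta\rho(c)\;\le\;\frac{2\theta}{|S|-\theta}\,\cost(S,c).
\]
This is \eqref{eq:all}. The factor in \eqref{eq:all} decreases in $|S|$, and substituting $\alpha n/k$ for $|S|$ gives the stated bounds.

For each size of $S$, the minimum in \eqref{eq:rho} is attained by the agents nearest to $c$. So each radius is found by sorting the agents once. After the radii are sorted, each scan takes $O(mn)$ steps, since $|Y_0|\le n$ and the values $d(i,Y)$ can be stored and updated.
\end{proof}

For $1\le\alpha\le k$, the ratio between the guarantee of Theorem~\ref{thm:scan} and the optimal value $\beta_k(\alpha)$ is
\[
1+\frac{2\alpha}{(k-1)\alpha+k}\le1+\frac2k .
\]
Fix $\epsilon>0$, and run $\Aswap$ if $k<2/\epsilon$ and $\Ascan$ otherwise. This finds an $(\alpha,(1+\epsilon)\beta_k(\alpha))$-core clustering in polynomial time for every $k$.

\section{$(1,\beta)$-Core}\label{sec:a1}

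We now set $\alpha=1$. For general metric spaces, Li et al.~\cite{li} left a gap between $\Omega(\sqrt n)$ and $2\lceil\frac nk\rceil+1$.

\begin{theorem}\label{thm:alpha1}
The $(1,\beta)$-core is non-empty in every instance with $n$ agents and $k$ centers if and only if $\beta\ge\beta^*(n,k,1)$. Moreover,
\[
\beta^*(n,k,1)\le\min\Big\{2k-1,\ 2\Big\lceil\frac nk\Big\rceil-1,\ 2\sqrt n-1\Big\},
\]
and all three bounds are attained when $n=k^2$.
\end{theorem}

\begin{proof}
The first statement is a special case of Theorems~\ref{thm:lower} and~\ref{thm:upper}. Here $s=\lceil n/k\rceil$. The first bound is $\beta_k(1)=2k-1$, and the second follows from $q\le s-1$.

The third bound follows from the first if $k\le\sqrt n$. So let $k>\sqrt n$, which implies $s\le k$. If $q=s-1$, then $n\ge s+kq\ge s^2$, and $\beta^*=2s-1\le2\sqrt n-1$. If $q\le s-2$, then $\beta^*\le s-1<n/k<\sqrt n\le 2\sqrt n-1$.

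Finally, $n=k^2$ gives $s=k$, $q=k-1$ and $\beta^*=2k-1$.
\end{proof}

In polynomial time, $\Ascan$ achieves $\beta=2k+1$. If we use it for $k\le\sqrt n$, and otherwise use the greedy algorithm of \cite{li} with its guarantee $2\lceil\frac nk\rceil+1$, we obtain $\beta\le2\sqrt n+3$ for every $k$.

For $\frac n2\le k\le n-2$ we have $s=2$, $q=1$ and $\beta^*=3$. Li et al.~\cite{li} obtain $\beta=2$ in this range by placing centers at the agents' locations. Theorem~\ref{thm:lower} shows that their bound needs those locations to be feasible.

\section{$(\alpha,1)$-Core}\label{sec:b1}

Finally, we set $\beta=1$. In this case the exact threshold is also attained by a direct polynomial-time algorithm.

\begin{theorem}\label{thm:beta1}
Let $1\le\alpha\le k$. The $(\alpha,1)$-core is non-empty in every instance with $n$ agents and $k$ centers if and only if $\alpha>k(1-\frac kn)$. In that case an $(\alpha,1)$-core clustering can be found in $O(mn\log n)$ time.
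\end{theorem}

\begin{proof}
We have $\beta^*=1$ exactly when $q=0$, that is, when $s>n-k$. Since $n-k$ is an integer, this is equivalent to $\alpha n/k>n-k$. The first statement now follows from Theorems~\ref{thm:lower} and~\ref{thm:upper}.

Suppose that $s>n-k$. Let $t_i$ be a feasible center nearest to agent $i$, and let $g(i,c)=d(i,c)-d(i,t_i)\ge0$. Choose $y_0\in\cM$ and a set $S_0$ of $s$ agents so as to minimize $\sum_{i\in S_0}g(i,y_0)$. This takes one sort for each feasible center. The set $Y=\{y_0\}\cup\{t_i:i\notin S_0\}$ has at most $1+n-s\le k$ centers. For every $c\in\cM$ and every $S$ with $|S|\ge s$,
\[
\sum_{i\in S}\big(d(i,Y)-d(i,t_i)\big)\;\le\;\sum_{i\in S_0}g(i,y_0)\;\le\;\sum_{i\in S}g(i,c).
\]
Hence $\cost(S,Y)\le\cost(S,c)$, and $S$ does not block.
\end{proof}

\section{Conclusion}

We found the exact threshold at which the approximate core of a general metric space becomes non-empty, for all $n$, $k$ and $\alpha$. We also showed that a single, efficiently computable clustering attains the whole optimal curve $(\alpha-1)(\beta-1)=2$.

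Three questions remain open. Can the finer threshold $\beta^*(n,k,\alpha)$ always be reached in polynomial time? Can one clustering reach that finer threshold for all $\alpha$ at once? And what is the threshold when every agent's location is a feasible center? Our lower bound does not cover the last case, because the hub of the star is not feasible. Appendix~\ref{app:complete} shows that the answer lies between $\frac{\alpha}{\alpha-1}$ and $\frac{\alpha+1}{\alpha-1}$.

\appendix
\begin{center}
{\bf\Large Appendix}
\end{center}

\section{Infinitely Many Feasible Centers}\label{app:infinite}

Some condition on an infinite set $\cM$ is needed. If $\cM=(0,1]\subseteq\mathbb R$ and all agents are at $0$, then every clustering is blocked for every $\beta$. The following condition suffices, and it covers all closed subsets of finite-dimensional normed spaces.

\begin{proposition}
Suppose that every closed bounded subset of the metric space $\cM$ is compact. Then the $(\alpha,\beta^*)$-core is non-empty for each $\alpha\in[1,k]$, and some $k$-clustering satisfies \eqref{eq:all}.
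\end{proposition}

\begin{proof}
Each of the two guarantees is a family of inequalities $\cost(S,Y)\le\beta_S\cost(S,c)$ for $c\in\cM$. In both cases the factors $\beta_S$ do not depend on $\cM$, and $S=\cN$ is one of the coalitions.

The space $\cM$ is separable, so there are non-empty finite sets $\cM_1\subseteq\cM_2\subseteq\cdots$ whose union is dense in $\cM$. Let $Y_j$ satisfy the guarantee for $\cM_j$. We may delete the centers of $Y_j$ that are nearest to no agent, and then write $Y_j$ as a $k$-tuple with repetitions. The inequality for $S=\cN$ and a fixed $c\in\cM_1$ bounds $\cost(\cN,Y_j)$ uniformly in $j$. Hence all these centers lie in one bounded set, and a subsequence of the tuples converges to some $Y\in\cM^k$. By continuity, $Y$ satisfies the inequalities for every $c\in\bigcup_j\cM_j$, and therefore for every $c\in\cM$.
\end{proof}

\section{Lower Bound When All Locations Are Feasible}\label{app:complete}

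\begin{proposition}
Let $\alpha>1$ and $1\le\beta<\frac{\alpha}{\alpha-1}$. There is an instance on a complete graph with unit edge lengths, in which every vertex is a feasible center, whose $(\alpha,\beta)$-core is empty.
\end{proposition}

\begin{proof}
Let $k\ge\alpha$, and take $s$ and $q$ from \eqref{eq:star}. The graph has $k+1$ heavy vertices with $q$ agents each, and $n-(k+1)q\ge s-q$ light vertices with one agent each. Every $k$-clustering $Y$ misses some heavy vertex $c$. Let $S$ consist of the agents on $c$ and $s-q$ agents on light vertices. At most $k$ members of $S$ are located at a center of $Y$, so $\cost(S,Y)\ge s-k$. On the other hand, $\cost(S,c)=s-q$. As $n\to\infty$, the ratio $\frac{s-k}{s-q}$ tends to $(1-\frac1\alpha+\frac1k)^{-1}$, which exceeds $\beta$ once $k$ is large enough.
\end{proof}

\end{document}
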